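\documentclass[aps,amsmath,amssymb,eqsecnum,twocolumn,tightenlines]{revtex4}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cW}{{\cal W}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Gravitational Energy Loss of Jets in Thermal AdS:\\ the Exact High Energy Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the energy transferred to the bulk gravitational field by a fast
particle falling in thermal AdS$_5$, at order $1/N_c^2$ and at leading power of
its energy $E$. Shuryak, Yee and Zahed estimated this loss to grow as $E^2$, with
an undetermined coefficient. We find that it grows as $E^3$ for a classical
particle, and that quantum recoil changes the power to $E^{5/2}$ at higher
energy. A single formula gives both laws, their coefficients and the crossover
between them, for any mass and any non-radial falling trajectory. The loss is
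always positive, and recoil always reduces it. The emitted gravitons fall together
with the particle, so this leading loss does not shorten the stopping distance.
\end{abstract}
\maketitle

\section{Introduction}

Two questions meet in this work. The first belongs to general relativity: how
much does a freely falling body radiate as its speed approaches that of light?
The second comes from heavy ion physics: how large are the $1/N_c^2$ corrections
to the holographic picture of a jet as an object falling into a black brane?

We first recall what is known about each and state our result. We then collect
the properties of the trajectory on which the calculation rests.

\subsection{Radiation reaction force}

The gravitational self-force in four dimensions is an integral over the past of
the particle \cite{MSTQW}. Radiation and self-forces in odd dimensions, where such
memory is present even in flat space, are treated in \cite{SYZ2,odd}. Shuryak, Yee
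and Zahed (SYZ) \cite{SYZ} applied the self-force integral to a particle of mass
$m$ and Lorentz factor $\gamma\gg1$ in thermal AdS$_5$. Expanding in the proper
time $\epsilon$ between emission and absorption, they arrived at a longitudinal
drag equivalent to
\be
-\frac{d\ln E}{d\tau}\approx\frac{G m}{30\pi}\,{\bf RR}uuuu\int d\epsilon .
\label{SYZ1}
\ee
Here $G$ is Newton's constant and ${\bf RR}uuuu$ is the square of the tidal
tensor felt by the particle. The remaining integral diverges. It was cut off at
$\epsilon\sim1/\gamma^2$ by a resummation which the authors described as
schematic, and they left its quantitative evaluation open.

\subsection{Jet quenching in AdS/CFT}

The description of a jet by a nearly null falling geodesic goes back to
\cite{SZ}. Together with related constructions it leads to a maximal stopping
distance proportional to $E^{1/3}$ \cite{stop}. The background is
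\be
ds^2=\frac1{z^2}\Big(-fdt^2+d\vec x^{\,2}+\frac{dz^2}{f}\Big),\quad
f=1-\frac{z^4}{z_h^4},
\label{metric}
\ee
with $z_h=1/\pi T$. We set the AdS radius to one, so that $G=\pi/2N_c^2$. In
these variables (\ref{SYZ1}) gives \cite{SYZ}
\be
-\frac{dE}{dt}\approx\frac{E^2}{N_c^2}\,{\bf F}(z/z_h),
\label{SYZ2}
\ee
with an unknown function ${\bf F}$. To our knowledge this has remained the only
estimate of the loss rate. Tidal excitation of strings, which is a finite coupling
effect, was worked out at $N_c=\infty$ in \cite{ASVW}. Recently Batra \cite{Batra}
studied the back reaction and the emission probability of a null ray in an AdS
black hole at order $GE^2$, in connection with bulk cone singularities.

Our general result is Eq.~(\ref{MAIN}) below. Most of the loss occurs in the
late part of the fall, where it reduces to
\be
-\frac{dE}{dx}&=&C_{\rm cl}\,\frac{E^3z^7}{N_c^2\,m\,z_h^6},
\qquad\;\; m\ll\eta\ll m^2,\label{RES1}\\
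-\frac{dE}{dx}&=&C_0\,\frac{E^{5/2}z^{11/2}}{N_c^2\,z_h^5},
\qquad \eta\gg\max(1,m^2),\label{RES2}
\ee
with $\eta=Ez^3/z_h^2$, $C_{\rm cl}\simeq1.76$ and $C_0\simeq0.2854$. The
classical law (\ref{RES1}) exceeds (\ref{SYZ2}) by one power of $\gamma=Ez/m$. It
has no massless limit. The limit exists only when recoil is included, and is then
(\ref{RES2}).

\subsection{Geodesic radiation and plane waves}

Radiation from ultrarelativistic circular orbits in four dimensions is an old
subject \cite{GSR}. The power diverges logarithmically for a massless source
\cite{BBCHK}, and this limit has recently been analyzed further
\cite{Barausse,TGL}. Barausse \cite{Barausse} explains the divergence as the
continual stripping of the near field of the particle. The same mechanism operates
here, but in five dimensions the logarithm becomes a power.

Our tools are borrowed from several places. The geometry near a null ray is a
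plane wave \cite{Penrose,BFW}, a fact used for holographic jets in \cite{ASVW}.
Hollowood and Shore \cite{HS} expressed curvature induced decay rates in plane
waves through the Van Vleck determinant. Graviton wave functions and emission
amplitudes in plane waves were obtained in \cite{ACMN,AI}. The reduction of an
emission rate to a transverse Schr\"odinger problem is the method of
\cite{BDMPSZ} for gluon radiation in matter. What we add is the solution of the
energy loss problem in the black brane: the power laws, their coefficients, the
sign of the loss and the bound on the effect of recoil.

\subsection{Motion and tidal forces in thermal AdS$_5$}
\label{sec_motion}

Let the particle have energy $E$ and momentum $P>0$ along $x\equiv x^1$, and let
it start at $z=z_i$. We work to first order in $G$, and take $E\to\infty$ at fixed
$E/P$, $z_i$ and $z_h$. The trajectory then tends to the null ray
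\be
\dot x=z^2P,\qquad \dot z=z^2Q,\qquad Q\equiv\sqrt{E^2-fP^2}.
\label{ray}
\ee
Dots denote derivatives in the affine parameter $u$, normalized so that
$\dot x^a$ is the five-momentum. For a massive particle $u=\tau/m$. We may write
\be
Q^2=\frac{P^2}{z_h^4}\,(z^4\pm z_*^4),\qquad
z_*^4=z_h^4\Big|\frac{E^2}{P^2}-1\Big|.
\label{Q}
\ee
A jet launched horizontally, as in \cite{SYZ}, has the lower sign and $z_*=z_i$.

Neighboring rays obey $\ddot y^i=-K_{ij}y^j$, where $i=1,2,3$ labels a parallel
transverse frame. The matrix $K$ is diagonal by reflection symmetry, and it is
traceless because $R_{ab}\propto g_{ab}$. Translations in $x^2$ and $x^3$ produce
deviations of length $1/z$, and (\ref{ray}) gives
$d^2(1/z)/du^2=-2P^2z^5/z_h^4$. Therefore
\be
K=2\eta^2\,{\rm diag}(1,1,-2),\qquad \eta\equiv\frac{Pz^3}{z_h^2}.
\label{K}
\ee
In the third direction $Q/z$ is a solution, as one checks by differentiation.

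Let $B_i(u,u')$ be the solution with $B_i=0$ and $\dot B_i=1$ at $u=u'$. Write
$B_1=B_2=b$, $B_3=c$ and $s=u-u'$. Reduction of order gives
\be
s&=&\int_{z'}^z\frac{dz''}{z''^2Q},\qquad
b=\frac1{zz'}\int_{z'}^z\frac{dz''}{Q},\nonumber\\
c&=&\frac{Q(z)Q(z')}{zz'}\int_{z'}^z\frac{dz''}{Q^3}.
\label{sbc}
\ee

In null Fermi coordinates about the ray the metric is \cite{BFW}
\be
ds^2=-2du\,dv-K_{ij}(u)\,y^iy^j\,du^2+d\vec y^{\,2}.
\label{pw}
\ee
In a tube with $y\sim\rho$, $v\sim\eta\rho^2$ and $s\sim1/\eta$, the corrections
to (\ref{pw}) are of relative order $\rho$. A graviton of energy $\xi E$ depends on
$v$ as $e^{-i\xi v}$. During the tidal time $s\sim1/\eta$ it spreads over
$y^2\sim s/\xi$, so it occupies just such a tube, with $\rho=(\xi\eta)^{-1/2}$. We
will find that the energy is carried by $\xi\sim\min(1,\eta/m^2)$. Our expansion
parameter is thus
\be
\rho=\max\big(\eta^{-1/2},\,m/\eta\big)\ll1 .
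\label{rho}
\ee
These gravitons have $\xi E\gg T$, so their thermal population is negligible.

Softer gravitons, with $\xi\eta\lesssim1$, explore the whole geometry. Their
frequencies do not grow with $E$, and they see the jet as a classical null source
of strength $E$. They therefore carry an energy of order $GE^2$. This is the
scaling (\ref{SYZ2}), and it is smaller than (\ref{RES1}) or (\ref{RES2}) by one
power of $\rho$.

\section{Radiation and recoil in general relativity}

In this section we solve the emission problem in the metric (\ref{pw}) to first
order in $G$ and to all orders in $K$. We keep the number $n$ of transverse
dimensions general, which allows the checks in the Appendix. Our case is $n=3$.

\subsection{The radiation field}

Choose the gauge $h_{va}=0$, and let $V_b=\nabla^ah_{ab}$ and $h=h^a{}_a$. Since
$\partial_v$ is covariantly constant, $V_v=0$. The linearized Ricci tensor is
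\be
2\delta R_{ab}&=&-\nabla^2h_{ab}-2R_{acbd}h^{cd}\nonumber\\
&&+\,2\nabla_{(a}V_{b)}-\nabla_a\nabla_bh .
\ee
The only Christoffel symbols of (\ref{pw}) are $\Gamma^i_{uu}$, $\Gamma^v_{ui}$
and $\Gamma^v_{uu}$, and the only curvature is $R_{uiuj}=K_{ij}$. If neither $a$
nor $b$ equals $u$, the curvature term drops out, $\nabla^2$ becomes the scalar
operator
\be
\Box=-2\partial_u\partial_v+K_{ij}y^iy^j\partial_v^2+\partial_i\partial_i ,
\label{box}
\ee
and the other derivatives become partial ones. The $vv$ and $vi$ Einstein
equations are then
\be
\partial_v^2h=-16\pi G\,T_{vv},\quad
\partial_v(V_i-\partial_ih)=16\pi G\,T_{vi}.
\ee
We insert them in the traceless part of the $ij$ equation. With a hat denoting the
symmetric traceless part, this gives
\be
\Box\hat h_{ij}&=&-16\pi G\,\hat J_{ij},\label{wave}\\
J_{ij}&=&T_{ij}-2\partial_v^{-1}\partial_iT_{jv}
+\partial_v^{-2}\partial_i\partial_jT_{vv}.\nonumber
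\ee
The field $\hat h_{ij}$ has a gauge invariant meaning. Indeed
$\partial_v^2h_{ij}=-2\delta R_{vivj}$, and this perturbation is invariant because
the background curvature vanishes when any of its indices is $v$.

The conserved momentum conjugate to $v$, on a surface of constant $u$, is
\be
\int dv\,d^ny\,\Big[T_{vv}+\frac{(\partial_v\hat h_{ij})^2}{32\pi G}\Big].
\label{Pplus}
\ee
It equals one for our jet. A quantum carrying a fraction $\xi$ of it moves along
the ray with five-momentum $\xi\dot x^a$, up to corrections that vanish with $\rho$,
and so has gauge theory energy $\xi E$. The fractional energy loss of the particle
is therefore the increase of the second term in (\ref{Pplus}).

Every smooth surface crossing the ray becomes a surface of constant $u$ as
$\rho\to0$, so this definition does not depend on the slicing. At $z=z_h$ the second
term is the squared shear of the horizon divided by $8\pi G$, the standard measure
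of absorbed gravitational waves \cite{HH}. It contains the infinite self-energy of
a point mass, a divergence known from four dimensions \cite{BBCHK,hor}. As we will
see, this piece is independent of $u$ and does not enter the rate.

\subsection{The emission rate}

Write $\hat h_{ij}=\kappa\sum_\lambda e^\lambda_{ij}\chi_\lambda$, with
$\kappa^2=32\pi G$ and an orthonormal basis $e^\lambda$ of traceless tensors. The
$\chi_\lambda$ are canonical massless scalars, coupled through
$\frac12\hat h_{ij}J_{ij}$. We take the particle to be the quantum of a minimally
coupled scalar field. By (\ref{box}), a mode $e^{-ikv}$ of mass $m$ evolves in $u$
with the Hamiltonian
\be
H_k=\frac{\vec p^{\,2}+m^2}{2k}+\frac k2\,K_{ij}y^iy^j .
\ee

Let the particle, with $k=1$, emit a graviton with $k=\xi$. Terms of $T_{ab}$
proportional to $g_{ab}$ do not contribute to $\hat J_{ij}$. The rest of
$\hat J_{ij}$ contains neither $\partial_u$ nor $K$, so the vertex is that of flat
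space. Substituting $T_{ab}\to p_ap'_b+p'_ap_b$ and
$\partial_i/\partial_v\to-k_i/\xi$ we get $J_{ij}=2q_iq_j/\xi^2$. The vertex is
\be
\frac{\kappa}{\xi^2}\,e^\lambda_{ij}q_iq_j,\qquad \vec q=\vec k-\xi\vec p,
\label{vertex}
\ee
where $\vec k$ and $\vec p$ are the transverse momenta of the graviton and of the
parent.

Because the potential is quadratic and proportional to $k$, the center of momentum
of the pair separates, as in Kohn's theorem \cite{Kohn}. It evolves with the
Hamiltonian $H_1$ of the parent, and the vertex does not act on it. The relative
coordinate $\vec r$ is conjugate to $\vec q$, and its wave function obeys
\be
i\partial_u\psi_\lambda&=&\Big(\frac{\vec q^{\,2}}{2\mu}
+\frac\mu2K_{ij}r^ir^j+\omega\Big)\psi_\lambda\nonumber\\
&&-\,g\,e^\lambda_{ij}q_iq_j\,\delta^n(\vec r),
\label{schr}
\ee
with
\be
\mu=\xi(1-\xi),\quad \omega=\frac{m^2\xi}{2(1-\xi)},\quad
g^2=\frac{2G}{\xi^5(1-\xi)}.
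\ee
Here $g^2$ is $\kappa^2/\xi^4$ times a factor $1/2k$ for each of the three legs
and $1/2\pi$ from the measure in $\xi$. With this normalization the number of
gravitons is $dN/d\xi=\sum_\lambda\|\psi_\lambda\|^2$. The instantaneous
interactions left by solving the constraints do not affect it at order $G$.

We assume that the particle starts at $u=u_i$ with its undistorted Coulomb field.
This amounts to setting $K=0$ for $u<u_i$, so that $b$ and $c$ continue linearly
in $u'$ for $u'<u_i$. Radiation from the process that created the jet is thereby
excluded.

The propagator of (\ref{schr}) is the Gaussian
\be
U&=&e^{-i\omega s}\prod_i\sqrt{\frac{\mu}{2\pi iB_i}}\nonumber\\
&&\times\exp\Big[\frac{i\mu}2\Big(S_ir_i^2-\frac{2r_ir_i'}{B_i}
+S_i'r_i'^2\Big)\Big],
\ee
with $S_i=\partial_u\ln B_i$ and $S_i'=-\partial_{u'}\ln B_i$. The norm of the
retarded solution changes at the rate
\be
\frac{dN}{d\xi\,du}=2g^2\,{\rm Re}\int_0^\infty\! ds\,
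\Pi_{ijkl}\,\partial_i\partial_j\partial_k'\partial_l'U\big|_{r=r'=0},
\ee
where $\Pi_{ijkl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
-\frac1n\delta_{ij}\delta_{kl}$ is the polarization sum. The three pairings of the
four derivatives give
\be
\frac{dN}{d\xi\,du}=-\frac{4G(1-\xi)}{\xi^3}\,{\rm Re}
\Big(\frac{\mu}{2\pi i}\Big)^{\frac n2}\!\int_0^\infty\! ds\,We^{-i\omega s},
\label{rate}
\ee
\be
W=\frac{\tr\hat S\hat S'+(\tr B^{-1})^2+(1-\frac2n)\tr B^{-2}}{\sqrt{\det B}},
\label{W}
\ee
with $B$, $S$ and $S'$ regarded as diagonal matrices.

For a classical particle at $\vec y=0$, $v=m^2u/2$, only $T_{vv}$ enters
(\ref{wave}). A Fourier transform in $v$ gives (\ref{schr}) again, with $1-\xi$
replaced by $1$ and $\xi$ unrestricted. All effects of recoil are thus contained in
the factors $1-\xi$.

\section{Drag on jets in AdS$_5$}

\subsection{The expansion at short times}

For $n=3$ and the tidal field (\ref{K}), the kernel is
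\be
W&=&\frac1{b\sqrt c}\Big[\frac{14}{3b^2}+\frac4{bc}+\frac4{3c^2}\nonumber\\
&&\qquad-\frac23\Big(\partial_u\ln\frac cb\Big)\Big(\partial_{u'}\ln\frac cb\Big)\Big].
\label{W3}
\ee
In flat space it equals $10\,s^{-7/2}$. To deal with this singularity, smear the
delta function in (\ref{schr}) in a rotationally invariant way. For $K=0$ the rate
is then proportional to $\int d^3q\,q^4\,\delta(q^2/2\mu+\omega)=0$. This is the
statement that the Coulomb field carries a constant momentum. We may therefore
subtract the flat space term, and use
\be
\cW=W-10\,s^{-7/2}.
\label{cW}
\ee
There is no term linear in $K$, with or without smearing, since by rotational
invariance it could only involve $\tr K=0$. To find the quadratic term at small $s$
we may take $K$ constant. Then $\hat S=\hat S'=-Ks/3+\dots$ and
\be
sB^{-1}&=&1+\frac{s^2}6K+\frac{7s^4}{360}K^2+\dots,\nonumber\\
\frac{s^{3/2}}{\sqrt{\det B}}&=&1+\frac{s^4}{360}\tr K^2+\dots
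\ee
The numerator of (\ref{W}) becomes
$s^{-2}[10+(\frac19+\frac7{60}+\frac1{45})s^4\tr K^2]$, and
\be
\cW=\frac5{18}\,\tr K^2\,\sqrt s+O(s^{3/2}).
\label{short}
\ee
This is integrable, so the smearing can be removed. No cutoff and no further
subtraction is needed.

\subsection{The sign of the kernel}

We now show that $\cW>0$ on every falling trajectory. First, there are no conjugate
points. The solution $1/z$ is positive and non-increasing, so its linear
continuation to $u<u_i$ is also positive. By Sturm's separation theorem $b>0$ for
all $s>0$. Positivity of $c$ follows directly from $\ddot c=4\eta^2c$. As
$s\to\infty$ both grow linearly, and $\cW=O(s^{-5/2})$.

Next, the Wronskian $b\dot c-c\dot b$ starts from zero and has derivative
$6\eta^2bc\ge0$. Hence $\partial_u\ln(c/b)>0$. The same argument run backward in
$u'$ gives $\partial_{u'}\ln(c/b)<0$, so $\tr\hat S\hat S'>0$.

Finally, let $D=(b^2c)^{1/3}$. From $\dot S=-S^2-K$ and $\tr K=0$ we have the
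focusing equation $\ddot D=-\frac13D\,\tr\hat S^2\le0$, and so $D\le s$. The
inequality of arithmetic and geometric means gives $\tr B^{-1}\ge3/D$ and
$\tr B^{-2}\ge3/D^2$. Altogether
\be
W>10\,D^{-7/2}\ge10\,s^{-7/2}.
\ee

\subsection{Final integration and the holographic energy loss}

Since $\cW$ is real, (\ref{rate}) yields the spectrum
\be
\frac{dN}{d\xi\,du}=\frac{G(1-\xi)^{5/2}}{(\pi\xi)^{3/2}}
\int_0^\infty\! ds\,\cW\,(\cos\omega s+\sin\omega s).
\label{spec}
\ee
We multiply by $\xi E$ and integrate, using the variable $\sigma=\xi/(1-\xi)$. With
$dx=z^2P\,du$ and $G=\pi/2N_c^2$, the mean energy loss is
\be
-\frac{dE}{dx}=\frac{E/P}{2\sqrt\pi\,N_c^2z^2}
\int_0^\infty ds\;\cW\;\cR\Big(\frac{m^2s}2\Big),
\label{MAIN}
\ee
\be
\cR(a)=\int_0^\infty d\sigma\,
\frac{\cos a\sigma+\sin a\sigma}{\sqrt\sigma\,(1+\sigma)^4}.
\ee
The trajectory enters through $\cW$, which is given explicitly by (\ref{sbc}),
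(\ref{W3}) and (\ref{cW}). The mass enters only through $\cR$.

Both $\sigma^{-1/2}$ and $(1+\sigma)^{-4}$ are superpositions of exponentials
$e^{-\alpha\sigma}$ with positive weights, and so is their product. Each exponential
contributes $(\alpha+a)/(\alpha^2+a^2)$ to $\cR$, which is therefore positive.
Rotating the contour to the imaginary axis gives also
\be
\cR(a)=\sqrt2\,{\rm Re}\int_0^\infty\frac{d\sigma}{\sqrt\sigma}\,
\frac{e^{-a\sigma}}{(1-i\sigma)^4}<\sqrt{\frac{2\pi}a},
\label{Rbound}
\ee
and the bound is approached as $a\to\infty$. At the other end,
$\cR(0)=B(\frac12,\frac72)=5\pi/16$.

The argument of $\cR$ is of order $m^2/\eta$. Both limits may be taken under the
integral by dominated convergence. For $\eta\ll m^2$ we obtain the classical loss
\be
-\frac{dE}{dx}=\frac EP\,\frac{\eta^3F_{\rm cl}}{N_c^2\,m\,z^2},\quad
F_{\rm cl}=\frac1{\eta^3}\int_0^\infty\frac{ds}{\sqrt s}\,\cW ,
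\label{CL}
\ee
and for $\eta\gg m^2$
\be
-\frac{dE}{dx}=\frac EP\,\frac{\eta^{5/2}F_0}{N_c^2\,z^2},\quad
F_0=\frac{5\sqrt\pi}{32\,\eta^{5/2}}\int_0^\infty\! ds\,\cW .
\label{QU}
\ee
By (\ref{Q}) and (\ref{sbc}), the products $\eta s$, $\eta b$ and $\eta c$ depend
only on ratios of $z$, $z'$ and $z_*$. For either sign in (\ref{Q}), $F_{\rm cl}$ and
$F_0$ are thus functions of $z/z_i$ and $z/z_*$ alone. They are finite and strictly
positive, which establishes the powers $E^3$ and $E^{5/2}$ at every $z>z_i$.

Since $\cW$ and $\cR$ are positive, the particle loses energy at each point of its
path, whatever its mass. By (\ref{Rbound}) it always loses less than the classical
formula (\ref{CL}) predicts.

For $\eta\gg m^2$ the energy spectrum in (\ref{spec}) has the shape
$\xi^{-1/2}(1-\xi)^{5/2}$ on every trajectory, with mean fraction $1/8$. The loss
then proceeds through rare hard emissions. For $\eta\ll m^2$ the phase $\omega s$
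cuts the spectrum off at $\xi\sim\eta/m^2$. This confirms the values of $\xi$ assumed
in (\ref{rho}). The {\em number} of gravitons is instead dominated by
$\xi\sim1/\eta$, and is of order $GE^2$ as in \cite{Batra}.

\section{The final plunge in thermal AdS$_5$}

\subsection{The scaling solution}

The loss grows steeply with $z$, so the late part of the fall matters most. For
$z\gg z_0\equiv\max(z_i,z_*)$ we have $E=P$ and $\dot z=\eta z$. With a suitable
origin, $u=-1/3\eta$ and $K\propto1/u^2$. This is a scale invariant plane wave of the
type studied in \cite{BBOP}. No expansion in $z/z_h$ is involved, and the solution
holds up to the horizon.

Set $z/z'=e^{2\phi}$, $\ell=2e^{3\phi}/\eta$ and $s_j=\sinh(j\phi)/j$. The integrals
(\ref{sbc}) become
\be
b=\ell s_1,\qquad s=\ell s_3,\qquad c=\ell s_5 ,
\ee
with $ds=(2/\eta)e^{6\phi}d\phi$ and
$-\partial_u\phi\,\partial_{u'}\phi=1/\ell^2$. Then $W=\ell^{-7/2}w(\phi)$, where
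\be
w&=&\frac1{s_1\sqrt{s_5}}\Big[\frac{14}{3s_1^2}+\frac4{s_1s_5}+\frac4{3s_5^2}
\nonumber\\
&&\qquad+\frac23\,(5\coth5\phi-\coth\phi)^2\Big].
\label{w}
\ee

The early history is forgotten. At fixed $z'\lesssim z_0$ and large $z$ we have
$b\propto1/z$ and $c\propto z$, so $W\propto z^{7/2}$. This is to be compared with
$\eta^{5/2}\propto z^{15/2}$ in (\ref{QU}) and $\eta^3\propto z^9$ in (\ref{CL}).
The relative contribution of that region, including the initial Coulomb field, falls
at least as $(z_0/z)^4$.

Hence $F_{\rm cl}$ and $F_0$ tend to the universal numbers
\be
C_{\rm cl}&=&\frac18\int_0^\infty d\phi\,e^{-6\phi}
\Big(\frac{w}{\sqrt{s_3}}-\frac{10}{s_3^4}\Big),\label{Ccl}\\
C_0&=&\frac{5\sqrt{2\pi}}{256}\int_0^\infty d\phi\,e^{-9\phi/2}
\Big(w-\frac{10}{s_3^{7/2}}\Big),\label{C0}
\ee
and we recover (\ref{RES1}) and (\ref{RES2}). The integrals are evaluated in the
Appendix. The first is $C_{\rm cl}\simeq1.76$. The second has a closed form in
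Euler's Beta function. With $\beta_j=B(\frac j5,\frac12)$,
\be
C_0&=&\frac{\sqrt{5\pi}}{240}\Big(30+126\beta_6+27\beta_7\nonumber\\
&&\qquad-132\beta_8-\frac{117}2\beta_9\Big)\simeq0.2854 .
\label{C0closed}
\ee

\subsection{The magnitude of $\epsilon$}

We can now return to (\ref{SYZ1}). At leading power
$\tr K^2=24\eta^4=m^4\,{\bf RR}uuuu$. By (\ref{short}), the integrand of (\ref{CL})
starts at the constant $\frac5{18}\tr K^2$. The squared Riemann tensor identified by
SYZ is thus the correct short time structure. The Van Vleck factor, which is the part
they kept, supplies one tenth of the coefficient in (\ref{short}). In their notation
our classical result reads
\be
-\frac{d\ln E}{d\tau}&=&\frac{5Gm}{9\pi}\,{\bf RR}uuuu\;\epsilon_{\rm eff},
\label{local}\\
\epsilon_{\rm eff}&=&\frac{3C_{\rm cl}}{20}\,\frac m\eta
\simeq\frac{0.264}{\gamma}\Big(\frac{z_h}z\Big)^2 .\nonumber
\ee
The memory time is of order $1/\gamma$. The value $1/\gamma^2$ in \cite{SYZ} came
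from the coordinate acceleration, by analogy with synchrotron radiation. On a geodesic
that acceleration can be removed by a choice of coordinates. The invariant scale is
the tidal tensor, which is of order $\gamma^2$ and has the dimension of a frequency
{\em squared}.

\subsection{Total loss and stopping distance}

Using $du=d\eta/3\eta^2$, the fraction lost up to depth $z$ is
\be
\frac{\Delta E}{E}=\frac{C_{\rm cl}}6\,\frac{\eta^2}{N_c^2\,m}
\qquad{\rm or}\qquad
\frac{\Delta E}{E}=\frac{2C_0}9\,\frac{\eta^{3/2}}{N_c^2},
\label{total}
\ee
in the two regimes. At the horizon $\eta=E/\pi T$. A light particle therefore delivers
on average the fraction $0.0634\,(E/\pi T)^{3/2}/N_c^2$ of its energy to the black
brane as gravitons.

Integrating (\ref{ray}) gives $z=z_h^2/(x_{\rm stop}-x+z_h)$, where $x_{\rm stop}$ is
the point at which the ray meets the horizon. The two loss rates thus rise as
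$(x_{\rm stop}-x+z_h)^{-7}$ and $(x_{\rm stop}-x+z_h)^{-11/2}$. They are concentrated
within a thermal length of the end of the path.

This transfer of energy does not stop the jet any earlier. We saw that emission leaves
the wave function of the center of momentum unchanged. Moreover, the recoiling particle
and the gravitons which carry (\ref{total}) stay in a tube around the original ray,
whose width vanishes as $E\to\infty$. At leading power all of them reach the horizon at
the same $x_{\rm stop}$.

Equation (\ref{total}) also shows where perturbation theory ends. Let
$r_s=(8Gm/3\pi)^{1/2}$ be the Schwarzschild radius of the particle, and
$\Omega=\eta/m$ the tidal frequency in its rest frame. The two fractions are
\be
\frac{C_{\rm cl}}8\,(r_s\Omega)^2\qquad{\rm and}\qquad
\frac{4C_0}{9\pi}\,G\eta^{3/2}.
\ee
The first approaches one only when the body can no longer be treated as a point. The
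second does so only when the transverse momenta, of order $\sqrt\eta$, reach the bulk
Planck scale. Wherever the self-force description is valid, the particle keeps most of
its energy.

\section{Summary and Discussion}

The central formula of this paper is (\ref{MAIN}). It gives the gravitational energy
loss in thermal AdS$_5$ at order $1/N_c^2$ and leading power of the energy, with no free
coefficient or cutoff. In the final plunge it replaces the function ${\bf F}$ of
(\ref{SYZ2}), for the loss per unit length, by
\be
1.76\,\gamma\Big(\frac z{z_h}\Big)^6\qquad{\rm or}\qquad
0.2854\,\sqrt{Ez}\,\Big(\frac z{z_h}\Big)^5 ,
\ee
for $\eta\ll m^2$ and $\eta\gg m^2$ respectively. At fixed mass the second law is the
asymptotic one. We thus confirm the observation of SYZ that this $1/N_c^2$ effect is
enhanced by powers of the energy, and find the enhancement to be stronger than they
estimated. Their suggestion that it dominates jet quenching is not supported at this
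order, because the radiation stays with the jet.

The reduction to the plane wave rests on the power counting of
Sec.~\ref{sec_motion}; we have not given a mathematical bound on the remainder. Within
the plane wave, (\ref{MAIN}) is exact at order $G$. The subleading $E^2$ terms involve
the whole geometry and the production of the jet, and we have not computed them. The
recoil factor, and with it $C_0$, is that of a scalar particle.

Like SYZ, we have worked with a point particle in five-dimensional Einstein gravity.
String theory on AdS$_5\times S^5$ has further channels. Since $q\gg1$, Kaluza-Klein
modes can be emitted, and power counting in (\ref{rate}) with $n=8$ indicates that their
sum grows faster with the energy. For $\eta\gtrsim\sqrt\lambda$, with $\lambda$ the
't~Hooft coupling, a supergravity particle is also excited into a string \cite{ASVW}. In
${\cal N}=4$ theory our result is therefore the contribution of the five-dimensional
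graviton below that threshold. It should not be read as a prediction for $N_c=3$.

\section{Appendix}

\subsection{The two constants}

Call the integral in (\ref{C0}) $I_0$. We evaluate its two terms separately as Hadamard
finite parts. All powers of $\phi$ at the origin are half-integers, so smooth changes of
variable and integrations by parts produce no boundary terms. The second term is
proportional to $\int ds\,s^{-7/2}$, whose finite part is zero.

Let $F=1/(s_1\sqrt{s_5})$. Differentiating $F'/F=-\coth\phi-\frac52\coth5\phi$ once more
allows us to eliminate $\coth\phi\coth5\phi$ from (\ref{w}):
\be
w=F\Big[27+\frac8{s_1^2}+\frac4{s_1s_5}+\frac3{s_5^2}\Big]-\frac43F''.
\ee
After two integrations by parts the last term cancels the first, since
$\frac43(\frac92)^2=27$. With $\zeta=e^{-2\phi}$ and
$\Lambda=1+\zeta+\dots+\zeta^4$,
\be
I_0=\sqrt{10}\int_0^1d\zeta\,
\frac{32\zeta^4\Lambda^3+80\zeta^6\Lambda^2+300\zeta^8\Lambda}{(1-\zeta^5)^{7/2}}.
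\ee
The numerator is $\sum_{j=5}^{17}a_j\zeta^{j-1}$, with $a_j=a_{22-j}$ and
\be
a_5,\dots,a_{11}=32,\,96,\,272,\,480,\,1020,\,1196,\,1308.\nonumber
\ee
Each monomial integrates to $\frac15B(\frac j5,-\frac52)=-\frac8{75}\,t(\frac j5)$, where
\be
t(a)=\Big(a-\frac12\Big)\Big(a-\frac32\Big)\Big(a-\frac52\Big)B\Big(a,\frac12\Big)
\ee
satisfies $t(a+1)=a\,t(a)/(a-\frac52)$. The sums of $a_jt(j/5)$ over
$j\equiv0,1,2,3,4$ modulo 5 are
\be
-30,\quad-126\beta_6,\quad-27\beta_7,\quad132\beta_8,\quad\frac{117}2\beta_9 .\nonumber
\ee
This proves (\ref{C0closed}). The values
$\beta_6,\dots,\beta_9=1.791044$, $1.635153$, $1.513365$, $1.414946$ give
$I_0\simeq5.829$.

For the classical constant put $X=(1-\zeta)^2/4\zeta$, $A_3=1+\frac43X$ and
$A_5=1+4X+\frac{16}5X^2$, so that $s_j=A_j\sqrt X$. Then
$C_{\rm cl}=\frac1{16}\int_0^1d\zeta\,\zeta^2\Phi$, with
\be
X^2\Phi&=&\frac1{\sqrt{A_3A_5}}\Big[\frac{14}3+\frac4{A_5}+\frac4{3A_5^2}\\
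&&+\frac{8X^2(1+X)}{3A_5^2}\Big(\frac{dA_5}{dX}\Big)^2\Big]-\frac{10}{A_3^4}.\nonumber
\ee
At $\zeta=1$ one finds $\Phi=320/3$, in agreement with (\ref{short}). At
$\zeta=\frac18,\frac28,\dots,\frac78$ the values of $\Phi$ are
\be
1.167,\;8.051,\;23.99,\;47.27,\;71.85,\;91.55,\;103.16.\nonumber
\ee
Simpson's rule gives $C_{\rm cl}=1.762$ with four intervals and $1.761$ with eight.

\subsection{Two checks of the emission rate}

The vertex and the treatment of recoil can be tested on a weak wave, with transverse
metric $\delta_{ij}+\kappa a_{ij}e^{-i\nu u}$ and hence
$K=\frac12\kappa\nu^2a\,e^{-i\nu u}$. First order perturbation theory in (\ref{schr})
gives, up to a phase, the amplitude
\be
&&\frac{\mu\kappa\nu^2}4\,a_{kl}\frac{\partial^2}{\partial q_k\partial q_l}\,
\frac{\kappa\,e_{ij}q_iq_j/\xi^2}{q^2/2\mu+\omega}\nonumber\\
&&\qquad=\frac{\kappa^2}2\,\frac{\nu(1-\xi)}{\xi}\,\tr(aMeM),
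\ee
evaluated at $q^2/2\mu+\omega=\nu$, with $M_{ij}=\delta_{ij}-q_iq_j/\mu\nu$. The incoming
and outgoing gravitons have $|p\cdot k_1|=\nu$, $|p\cdot k_2|=(1-\xi)\nu$ and
$|k_1\cdot k_2|=\xi\nu$. The matrix $M$ gives the product of their polarization vectors
in the gauge $\varepsilon\cdot p=0$. The result is therefore
\be
\frac{\kappa^2}2\,\frac{(p\cdot k_1)(p\cdot k_2)}{k_1\cdot k_2}\,
(\varepsilon_1\cdot\varepsilon_2)^2 ,
\ee
the known gravitational Compton amplitude of a massive scalar \cite{Compton}.

The plane wave reduction and the full kernel can be tested on the light ring of a
four-dimensional Schwarzschild black hole of mass $M_0$, with $G=1$. There $n=2$,
$\dot t=3E$ and $K=(E^2/3M_0^2)\,{\rm diag}(1,-1)$. Take $m=0$ and $\xi\ll1$ in
(\ref{rate}), subtract the flat term, and rotate the contour to
$Es/\sqrt3M_0=(1-i)a$. The power per logarithmic interval of frequency becomes
\be
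\frac{2\sqrt2}{9\pi}\frac{E^2}{M_0^2}\int_0^\infty da
\Big[\frac{Y^2-2Z^2}{(\sin^2a+\sinh^2a)^{5/2}}+\frac{\sqrt2}{a^3}\Big],
\ee
with $Y=\frac12(\sinh2a-\sin2a)$ and $Z=\sin a\cosh a+\cos a\sinh a$. The integrand
vanishes at $a=0$. At $a=\frac12,1,\dots,3$ it equals $0.281$, $0.522$, $0.585$, $0.436$,
$0.260$, $0.152$, and beyond that it is close to $2e^{-a}+\sqrt2/a^3$. The integral is
$1.27$, and the power is $0.127\,E^2/M_0^2$. Half of it escapes to infinity
\cite{Barausse}. This reproduces the flux of about $0.064\,E^2/(M_0^2\,l)$ in a large
multipole $l$, found in \cite{BBCHK} from perturbation theory on the full black hole
background.

\end{document}
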